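\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Inj}{\mathbf{Inj}}

\begin{document}

\title{Hopf monads, Galois functors and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bimonad $H$ on a Cauchy complete category $\A$ has an antipode if and only
if the comparison functor from $\A$ to the mixed $H$-bimodules is an
equivalence. We prove this theorem of Mesablishvili and Wisbauer directly from
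the axioms. An antipode allows one to cancel a certain operator on the
morphisms from a comodule to a module, and two such cancellations show that
every bimodule is free. Neither a comonadicity theorem nor a braiding is used.
We also give short proofs of the same authors' results on relative injectives
and on the faithful flatness of Galois objects.
\smallskip

Key Words: Hopf monads, entwinings, Galois functors, relative injectives,
Galois objects.

AMS classification: 18A40, 18C15, 16T05.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Over a Hopf algebra, every Hopf module is free on its coinvariants \cite{LS}.
The classical proof writes down a projection onto the coinvariants and checks
its properties by using that the antipode reverses products and coproducts.
This carries over to braided categories \cite{BKLT} and to bimonads with a
local prebraiding \cite[Section 6]{MW1}. A general bimonad, however, comes with
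no braiding by which such a reversal could be expressed.

For general bimonads the Fundamental Theorem is due to Mesablishvili and
Wisbauer. It appears under conditions on limits or adjoints in
\cite[5.6]{MW1} and \cite[Theorem 4.5]{MW2}. The latter concludes the
development in Sections 1--4 of \cite{MW2}, and we take it as the main theorem
of that paper. The simplest earlier proof known to us is in \cite[2.1]{MW3},
where only the splitting of idempotents is assumed. It combines the
equivalence criterion for Galois functors, the comonadicity of monads with
split unit \cite{Me3}, a reduction to free modules \cite[Lemma 2.19]{BLV}, and
the characterisation of antipodes in \cite[5.5]{MW1}.

In Section 1 we express the existence of an antipode as a cancellation law. In
Section 2 this law takes the place of the reversal formulas, and the theorem
follows in the generality of \cite{MW3} (see \ref{main}). The only tools are
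the universal properties of free modules and cofree comodules and the Yoneda
lemma.

The remaining sections are independent of this proof and concern other
principal results of \cite{MW2}. Section 3 derives the characterisation of
Galois functors by relative injectives from a single bijection. Section 4
treats Galois objects, including the extension of the flatness theorem of
Chase and Sweedler \cite{CS}. These two sections shorten the proofs in
\cite{MW2} by known methods. The comonoidal monads of \cite[Section 5]{MW2} are
not considered. Numbers in \cite{MW1,MW2,MW3} refer to the arXiv versions.

\section{Antipodes and cancellation}

Let $H$ be an endofunctor of a category $\A$ with a monad structure $(H,m,e)$
and a comonad structure $(H,\delta,\ve)$. No compatibility between them is
needed in this section. An {\em antipode} is a natural transformation
$S:H\to H$ with
$$m\cdot HS\cdot\delta=e\cdot\ve=m\cdot SH\cdot\delta .$$

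\begin{thm}\label{modules}{\bf Modules and comodules.} \em
We write $\Mor$, $\Mor_H$ and $\Mor^H$ for the morphisms in $\A$, of modules
and of comodules. Unless stated otherwise, $H(a)$ carries the action $m_a$ and
the coaction $\delta_a$. For a module $Y=(y,h)$ and a comodule $X=(x,\theta)$
there are the usual bijections
\begin{align}
\Mor_H(H(a),Y)&\to\Mor(a,y), & f&\mapsto f\cdot e_a,\label{free}\\
\Mor(x,a)&\to\Mor^H(X,H(a)), & f&\mapsto H(f)\cdot\theta.\label{cofree}
\end{align}
The inverse of the second is composition with $\ve_a$.
\end{thm}

\begin{thm}\label{operator}{\bf The operator $\Phi$.} \em
For $X$ and $Y$ as above, define
$$\Phi=\Phi_{X,Y}:\Mor(x,y)\to\Mor(x,y),\qquad
\Phi(f)=h\cdot H(f)\cdot\theta .$$
For a comodule morphism $u:X'\to X$ and a module morphism $v:Y\to Y'$, the
definition gives
\begin{equation}\label{nat}
\Phi(v\cdot f\cdot u)=v\cdot\Phi(f)\cdot u .
\end{equation}
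Let $t_Y=H(h)\cdot\delta_y$ be the endomorphism of the comodule $H(y)$ which
corresponds to $h$ under (\ref{cofree}). Naturality of $\delta$ and
coassociativity of $\theta$ yield
\begin{equation}\label{coass}
\delta_y\cdot H(f)\cdot\theta=HH(f)\cdot H(\theta)\cdot\theta ,
\end{equation}
and hence
\begin{equation}\label{tPhi}
t_Y\cdot H(f)\cdot\theta=H(\Phi(f))\cdot\theta .
\end{equation}
Thus (\ref{cofree}) turns $\Phi$ into composition with $t_Y$.
\end{thm}

\begin{thm}\label{cancel}{\bf Cancellation law.}
The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ has an antipode;
\item[(b)] $\Phi_{X,Y}$ is bijective for all comodules $X$ and modules $Y$;
\item[(c)] $t_Y$ is an isomorphism for every module $Y$;
\item[(d)] $Hm\cdot\delta H:HH\to HH$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{tPhi}) and the Yoneda lemma, $t_Y$ is invertible if and only if
$\Phi_{X,Y}$ is bijective for all $X$. So (b) and (c) are equivalent, and (d)
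is their restriction to free modules $Y$.

(a)$\Rightarrow$(b). Put $\Psi(f)=h\cdot S_y\cdot H(f)\cdot\theta$. By
(\ref{coass}), associativity of $h$ and naturality of $S$,
\begin{align}
\Phi\Psi(f)&=h\cdot(m\cdot HS\cdot\delta)_y\cdot H(f)\cdot\theta,
\label{PhiPsi}\\
\Psi\Phi(f)&=h\cdot(m\cdot SH\cdot\delta)_y\cdot H(f)\cdot\theta.\notag
\end{align}
Both are equal to $h\cdot e_y\cdot\ve_y\cdot H(f)\cdot\theta=f$.

(d)$\Rightarrow$(a). Define $S_a:H(a)\to H(a)$ by $\Phi(S_a)=e_a\cdot\ve_a$.
For $f:a\to b$, equation (\ref{nat}) gives
$$\Phi(H(f)\cdot S_a)=e_b\cdot f\cdot\ve_a=\Phi(S_b\cdot H(f)).$$
So $S$ is natural, and $m\cdot HS\cdot\delta=e\cdot\ve$ by construction. Now
(\ref{PhiPsi}), applied to $f=1_{H(a)}$, shows that
$\Phi(m_a\cdot S_{H(a)}\cdot\delta_a)=1$. Since also
$\Phi(e_a\cdot\ve_a)=m_a\cdot H(e_a)\cdot H(\ve_a)\cdot\delta_a=1$,
cancelling $\Phi$ gives $m\cdot SH\cdot\delta=e\cdot\ve$.
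\end{proof}

The equivalence of (a) and (d) is in \cite[5.5]{MW1}. The proof above is a
form of the familiar correspondence between convolution inverses and inverses
of the canonical map (see e.g. \cite[Section 1]{BFS}). What we shall exploit
is the freedom to choose $X$ and $Y$ in (b).

\section{Bimonads}

\begin{thm}\label{entw}{\bf Entwinings and bimodules.} \em
An {\em entwining} from the monad $H$ to the comonad $H$ is a natural
transformation $\lambda:HH\to HH$ with
\begin{align*}
\lambda\cdot eH&=He, & \lambda\cdot mH&=Hm\cdot\lambda H\cdot H\lambda,\\
\ve H\cdot\lambda&=H\ve, &
\delta H\cdot\lambda&=H\lambda\cdot\lambda H\cdot H\delta.
\end{align*}
By these axioms, a module $Y=(y,h)$ and a comodule $X=(x,\theta)$ give rise to
a module and a comodule
$$\widehat Y=(H(y),\,H(h)\cdot\lambda_y),\qquad
\widetilde X=(H(x),\,\lambda_x\cdot H(\theta)),$$
and $Y\mapsto\widehat Y$, together with $\delta$ and $\ve$, is a comonad on
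the category of modules. Its comodules are the {\em (mixed) bimodules}: the
triples $M=(a,h,\theta)$, with $h$ an action and $\theta$ a coaction, such
that
\begin{equation}\label{bimod}
\theta\cdot h=H(h)\cdot\lambda_a\cdot H(\theta).
\end{equation}
They form the category $\A^H_H$. Equation (\ref{bimod}) says that
$\theta:M\to\widehat M$ is a module morphism, and equally that
$h:\widetilde M\to M$ is a comodule morphism. With the coaction $\delta_y$,
the module $\widehat Y$ is the cofree bimodule on $Y$. That is,
\begin{equation}\label{cofreebi}
\Mor^H_H(M,\widehat Y)\to\Mor_H(M,Y),\qquad f\mapsto\ve_y\cdot f,
\end{equation}
is bijective, with inverse $g\mapsto H(g)\cdot\theta$.
\end{thm}

\begin{thm}\label{bimonad}{\bf The comparison functor.} \em
{}From now on let $H$ be a {\em bimonad} \cite[4.1]{MW1}. This means that an
entwining $\lambda$ is given and that
$$\ve\cdot m=\ve\cdot H\ve,\quad \delta\cdot e=He\cdot e,\quad
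\ve\cdot e=1,\quad \delta\cdot m=Hm\cdot\lambda H\cdot H\delta .$$
The last axiom provides the {\em comparison functor}
$$K:\A\to\A^H_H,\qquad a\mapsto(H(a),m_a,\delta_a).$$
Composing the same axiom with $He$ on the right, or with $H\ve$ on the left,
and using naturality of $\lambda$, we get
\begin{align}
\delta&=Hm\cdot\lambda H\cdot HHe\cdot He
 =Hm\cdot HHe\cdot\lambda\cdot He=\lambda\cdot He,\label{ld}\\
m&=H\ve\cdot HH\ve\cdot\lambda H\cdot H\delta
 =H\ve\cdot\lambda\cdot HH\ve\cdot H\delta=H\ve\cdot\lambda.\label{lm}
\end{align}
\end{thm}

The next fact is known (see \cite[4.1]{MW2}); we include its proof.

\begin{lemma}\label{ff}
The functor $K$ is full and faithful.
\end{lemma}

\begin{proof}
Any $g:a\to b$ is recovered as $\ve_b\cdot H(g)\cdot e_a$. Given
$f:K(a)\to K(b)$, put $g=\ve_b\cdot f\cdot e_a$. By (\ref{cofree}),
$$f\cdot e_a=H(\ve_b\cdot f)\cdot\delta_a\cdot e_a
=H(\ve_b\cdot f)\cdot H(e_a)\cdot e_a=H(g)\cdot e_a ,$$
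and so $f=H(g)$ by (\ref{free}).
\end{proof}

\begin{proposition}\label{proj}
Suppose that $H$ has an antipode. For a bimodule $M=(a,h,\theta)$, let
$p:a\to a$ be the solution of $\Phi_{M,M}(p)=1_a$. Then
$$\theta\cdot p=e_a\cdot p,\qquad p\cdot h=p\cdot\ve_a,\qquad p\cdot p=p.$$
\end{proposition}

\begin{proof}
First take $\Phi=\Phi_{M,\widehat M}$. Then $\Phi(\theta\cdot p)=\theta$ by
(\ref{nat}), while (\ref{ld}) and (\ref{tPhi}) give
$$\Phi(e_a\cdot p)=H(h)\cdot\lambda_a\cdot H(e_a)\cdot H(p)\cdot\theta
=t_M\cdot H(p)\cdot\theta=\theta .$$
Next take $\Phi=\Phi_{\widetilde M,M}$. Then $\Phi(p\cdot h)=h$ by
(\ref{nat}), while (\ref{lm}) gives
\begin{align*}
\Phi(p\cdot\ve_a)&=h\cdot H(p)\cdot H(\ve_a)\cdot\lambda_a\cdot H(\theta)\\
&=h\cdot H(p)\cdot m_a\cdot H(\theta)
=h\cdot H(h\cdot H(p)\cdot\theta)=h .
\end{align*}
Cancelling $\Phi$ proves the first two identities. Finally,
$$p=p\cdot h\cdot H(p)\cdot\theta=p\cdot\ve_a\cdot H(p)\cdot\theta=p\cdot p,$$
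which is the third.
\end{proof}

Recall that $\A$ is {\em Cauchy complete} if every idempotent in $\A$ factors
as $i\cdot r$ with $r\cdot i=1$.

\begin{thm}\label{main}{\bf Fundamental Theorem.}
For a bimonad $H$ on a Cauchy complete category $\A$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $H$ has an antipode;
\item[(b)] $K:\A\to\A^H_H$ is an equivalence of categories.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By \ref{ff} it suffices to show that every bimodule
$M=(a,h,\theta)$ is isomorphic to some $K(b)$. Split the idempotent $p$ of
\ref{proj} as $a\xrightarrow{r}b\xrightarrow{i}a$. Since $p\cdot i=i$ and
$r\cdot p=r$, we have $\theta\cdot i=e_a\cdot i$ and $r\cdot h=r\cdot\ve_a$.
Put
$$u=h\cdot H(i):H(b)\to a,\qquad v=H(r)\cdot\theta:a\to H(b).$$
The module morphism $u$ is also a comodule morphism, since by (\ref{bimod})
and (\ref{ld})
$$\theta\cdot u=H(h)\cdot\lambda_a\cdot H(e_a\cdot i)
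=H(h)\cdot\delta_a\cdot H(i)=H(u)\cdot\delta_b .$$
Moreover $r\cdot u=r\cdot\ve_a\cdot H(i)=\ve_b$. Therefore
$$v\cdot u=H(r\cdot u)\cdot\delta_b=1,\qquad
u\cdot v=h\cdot H(p)\cdot\theta=1,$$
and $u:K(b)\to M$ is an isomorphism.

(b)$\Rightarrow$(a). For a module $Y=(y,h)$, the bimodule morphism
$K(y)\to\widehat Y$ corresponding to $h$ under (\ref{cofreebi}) is $t_Y$. For
$b\in\A$ consider
$$\Mor(b,y)\xrightarrow{\;K\;}\Mor^H_H(K(b),K(y))
\xrightarrow{t_Y\cdot-}\Mor^H_H(K(b),\widehat Y)
\xrightarrow{\;\simeq\;}\Mor(b,y),$$
where the last map is (\ref{cofreebi}) followed by (\ref{free}). The composite
sends $g$ to $h\cdot H(g)\cdot e_b=g$, so the middle map is bijective. Every
bimodule is isomorphic to some $K(b)$, so $t_Y$ is invertible by the Yoneda
lemma. Now apply \ref{cancel}.
\end{proof}

\begin{thm}\label{rem}{\bf Remarks.} \em
(1) In \cite[Theorem 4.5]{MW2} one of three hypotheses is imposed: small
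limits or colimits preserved by $H$; equalisers and a right adjoint of $H$;
coequalisers and a left adjoint of $H$. An idempotent $p$ splits as soon as
the pair $(p,1)$ has an equaliser or a coequaliser. Hence \ref{main} covers
all three cases. Conditions (c) and (d) of \ref{cancel} are the Galois
conditions of \cite[4.2(a) and 4.3(b)]{MW2}.

(2) By the proof of \ref{cancel}, $p=h\cdot S_a\cdot\theta$. Thus $p$, $u$ and
$v$ are the classical maps, as used in \cite{LS}, \cite{BKLT} and
\cite[Section 6]{MW1}. Proving identities by cancelling a convolution
invertible map is also classical; compare the theory of cleft extensions in
\cite{DT} and \cite[Section 4]{CVW}. The simplification here comes from
cancelling on $\widehat M$ and $\widetilde M$. These exist for any entwining,
so no relation between $S$ and $\lambda$ has to be established.
\end{thm}

\section{Galois functors and relative injectives}

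Let $(G,\delta,\ve)$ be a comonad on $\A$, with forgetful functor
$U^G:\A^G\to\A$ and cofree functor $\phi^G$. Let $F:\B\to\A$ have a right
adjoint $R$, with unit $\eta$ and counit $\sigma$, and let
$\oF:\B\to\A^G$, $b\mapsto(F(b),\beta_b)$, be a functor with $U^G\oF=F$.

\begin{thm}\label{galois}{\bf Galois functors.} \em
The comodule morphism corresponding to $\sigma_a$ is
$$t_a=G(\sigma_a)\cdot\beta_{R(a)}:\oF R(a)\to\phi^G(a).$$
One calls $F$ {\em $G$-Galois} if $U^Gt:FR\to G$ is invertible. Whether or not
this holds, the map
\begin{equation}\label{univ}
\Mor_\B(b,R(a))\to\Mor^G(\oF(b),\phi^G(a)),\qquad f\mapsto t_a\cdot\oF(f),
\end{equation}
is bijective. Indeed, followed by the bijection $\ve_a\cdot-$ it is the
adjunction bijection $f\mapsto\sigma_a\cdot F(f)$.

If $\B$ has equalisers, then $\oF$ has a right adjoint $\oR$ (compare
\cite{D}). For every comodule $X$ is an equaliser of morphisms between cofree
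ones, so by (\ref{univ}) the functor $\Mor^G(\oF(-),X)$ is an equaliser of
representable functors.
\end{thm}

\begin{thm}\label{inj}{\bf Relative injectives.} \em
An object $b\in\B$ is {\em $F$-injective} if morphisms into $b$ extend along
every $f$ for which $F(f)$ is a split monomorphism. These objects form the
full subcategory $\Inj(F,\B)$, and they are precisely the retracts of the
objects $R(a)$. Indeed, $R(a)$ is $F$-injective by adjunction, and the
property passes to retracts. Conversely, $F(\eta_b)$ is a split monomorphism,
so an $F$-injective $b$ is a retract of $RF(b)$. In particular,
$\Inj(U^G,\A^G)$ consists of the retracts of cofree comodules.
\end{thm}

The following is \cite[1.13]{MW2}. The proof given there relies on a theorem
of Sobral \cite{Sob}, which is recovered here as the case $G=FR$.

\begin{thm}\label{char}{\bf Characterisation of Galois functors.}
If $\B$ has equalisers, the following are equivalent:
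\begin{enumerate}
\item[(a)] $F$ is $G$-Galois;
\item[(b)] $t:\oF R\to\phi^G$ is an isomorphism;
\item[(c)] $\oF$ restricts to an equivalence $\Inj(F,\B)\to\Inj(U^G,\A^G)$;
\item[(d)] the counit of $\oF\dashv\oR$ is invertible at all $U^G$-injectives;
\item[(e)] this counit is invertible at all cofree comodules.
\end{enumerate}
\end{thm}

\begin{proof}
Since $U^G$ reflects isomorphisms, (a)$\Leftrightarrow$(b). By (\ref{univ}),
there is an isomorphism $\oR\phi^G(a)\simeq R(a)$ under which the counit
becomes $t_a$, so (b)$\Leftrightarrow$(e). A retract of an isomorphism is an
isomorphism, so (d)$\Leftrightarrow$(e).

(b)$\Rightarrow$(c). By \ref{inj}, $\oF$ takes injectives to injectives. By
(\ref{univ}) it is bijective on morphisms into any $R(a)$, and hence on
morphisms into any retract of $R(a)$. A $U^G$-injective $X$ splits an
idempotent of some $\oF R(a)$. This idempotent is $\oF(q)$ for an idempotent
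$q$ of $R(a)$. If $b$ splits $q$, then $b$ is $F$-injective and
$\oF(b)\simeq X$.

(c)$\Rightarrow$(b). The morphism $t_a$ lies in $\Inj(U^G,\A^G)$. For
$F$-injective $b$, composition with $t_a$ is bijective on morphisms from
$\oF(b)$, by (\ref{univ}) and full faithfulness. Up to isomorphism these
$\oF(b)$ are all the objects of $\Inj(U^G,\A^G)$, and the Yoneda lemma applies.
\end{proof}

The same argument gives the known equivalence criterion (see \cite{G}), of
which \cite[Theorem 3.15]{MW2} on Galois entwinings is an instance. It needs
no equalisers.

\begin{corollary}\label{crit}
$\oF$ is an equivalence if and only if $F$ is $G$-Galois and comonadic.
\end{corollary}

\begin{proof}
If $\oF$ is an equivalence, the proof of (c)$\Rightarrow$(b), applied to $\B$
and $\A^G$, shows that $t$ is invertible. So we may assume that $F$ is Galois.
We have $\beta=tF\cdot F\eta$, $\ve\cdot t=\sigma$ and
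$\delta\cdot t=Gt\cdot\beta R$. Thus $t$ is an isomorphism of comonads
$FR\to G$ which identifies the comparison functor $\B\to\A^{FR}$ with $\oF$.
\end{proof}

\section{Galois objects}

\begin{thm}\label{objects}{\bf Actions of monoids.} \em
Let $\A$ have finite products and let a monoid $b$ in $\A$ act on an object
$c$. We describe morphisms by generalised elements and put
$$\gamma:b\times c\to c\times c,\qquad (g,z)\mapsto(gz,z).$$
Then $c$ is a {\em Galois $b$-object} if $\gamma$ is invertible and the
functor $c\times-$ is faithful.

The forgetful functor $U:\A{\downarrow}c\to\A$ has the right adjoint
$P:a\mapsto(c\times a\to c)$, and $c\to1$ is an {\em effective descent
morphism} if $P$ is monadic. The monoid $b$ induces a monad $T$ on
$\A{\downarrow}c$ which takes $f:x\to c$ to the morphism $b\times x\to c$,
$(g,z)\mapsto gf(z)$. The action on the factor $c$ lifts $P$ to a functor
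$\overline P:\A\to(\A{\downarrow}c)_T$.
\end{thm}

The next theorem contains \cite[6.4 and 6.8]{MW2}, without the assumptions on
small limits or left adjoints made there.

\begin{theorem}\label{cart}
In the situation of \ref{objects}:
\begin{enumerate}
\item $\overline P$ is an equivalence if and only if $\gamma$ is invertible
and $c\to1$ is an effective descent morphism.
\item If this holds, $\A$ has coequalisers and $b\times-$ preserves them, then
$c\times-$ preserves and reflects coequalisers.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use the dual of \ref{crit}. At $f:x\to c$, the monad morphism $T\to PU$
is $b\times x\to c\times x$, $(g,z)\mapsto(gf(z),z)$. For $f=1_c$ this is
$\gamma$. If $\gamma$ has the inverse $(y,z)\mapsto(d(y,z),z)$, then the
component at $f$ has the inverse $(y,z)\mapsto(d(y,f(z)),z)$.

(2) As $U$ creates coequalisers and $UT=b\times U(-)$, the monad $T$ preserves
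them. So the forgetful functor $U_T$ creates them, and the assertion follows
from $c\times-=U\,U_T\,\overline P$.
\end{proof}

\begin{thm}\label{algebras}{\bf Commutative algebras.} \em
Let $k$ be a commutative ring, $\ot=\ot_k$, and let $\A$ be opposite to the
category of commutative $k$-algebras. Let $C$ be a Galois object over a
commutative bialgebra $B$. Then:
\begin{enumerate}
\item[(i)] $C\ot C\simeq B\ot C$ as $C$-modules, $C$ acting on the second
factor;
\item[(ii)] $k\to C$ is {\em pure}, that is, $M\to M\ot C$ is injective for
every $k$-module $M$.
\end{enumerate}
Here (i) is given by $\gamma$. For (ii), suppose $z\ot1=0$ with $z\in M$, and
make $k\oplus M$ an algebra with $M^2=0$. The algebra maps $k[X]\to k\oplus M$
sending $X$ to $z$ and to $0$ agree after tensoring with $C$, so $z=0$.

The words ``faithful $k$-module'' in \cite[6.10]{MW2} have to be read in this
functorial sense. A zero annihilator would not suffice for the next theorem,
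as $k=B=\mathbb Z$, $C=\mathbb Q$ shows.
\end{thm}

The extension of \cite[Theorem 12.5]{CS} in \cite[6.11]{MW2} is deduced there
from the effectivity of descent for pure morphisms. Only descent of flatness
is needed (see \cite{O}, \cite{Me2}, \cite[Tag 08XD]{St}). We write out the
argument, which rests on the splitting of character modules used in
\cite{Me1}.

\begin{theorem}\label{flat}
If the commutative bialgebra $B$ is flat over $k$, then every Galois
$B$-object $C$ is faithfully flat over $k$.
\end{theorem}

\begin{proof}
Put $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. This functor preserves and
reflects exactness, and $(M\ot N)^+\simeq\Hom_k(M,N^+)$. Hence $N$ is flat if
and only if $N^+$ is injective. The same holds over $C$.

By (ii), the character $\chi\mapsto\chi(1)$ of $k^+$ extends to $k^+\ot C$.
The corresponding $k$-linear map $k^+\to C^+$ is a section of the restriction
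$C^+\to k^+$. Applying $\Hom_k(M,-)$, we see that $M^+$ is a retract of
$(M\ot C)^+$, naturally in $M$.

Choose a $k$-linear surjection $\pi:L\to C$ with $L$ free. By (i), $C\ot C$ is
flat over $C$, so the $C$-linear monomorphism
$(\pi\ot C)^+:(C\ot C)^+\to(L\ot C)^+$ splits. Its retract $\pi^+:C^+\to L^+$
therefore splits over $k$. Since $L^+$ is injective, so is $C^+$, and $C$ is
flat. By (ii), $M\ot C=0$ implies $M=0$.
\end{proof}

\end{document}
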